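\documentclass[a4paper,reqno]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumitem}
\setenumerate[1]{label={\textrm{(\roman*)}}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{convention}[definition]{Convention}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\Xb}{\overline{\mathcal X}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ab}{\overline{\mathfrak a}}
\newcommand{\Tits}{\mathcal C}
\newcommand{\Csph}{C^{\mathrm{sph}}}
\newcommand{\real}{|\Delta|_{\overline{\mathfrak a}}}
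\newcommand{\eps}{\varepsilon}
\newcommand{\Defn}[1]{\textbf{#1}}

\begin{document}

\title{Flats and the causal boundary of Kac--Moody symmetric spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freyn, Hartnick, Horn and K\"ohl classified the maximal flats of a Kac--Moody symmetric space and, in indefinite type, identified its causal boundary equivariantly with the twin building. We give a short proof of both results which starts from the standard structure theory of Kac--Moody groups.

Flats are handled by linear algebra in a unitary highest weight module. The boundary is read off from one asymptotic formula for the Iwasawa projection. This formula also describes asymptoticity of causal rays in terms of point reflections alone. As a consequence, equivariance and boundary rigidity do not require the classification of automorphisms of Kac--Moody groups.
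\end{abstract}

\section{Introduction}

In a Riemannian symmetric space of non-compact type all maximal flats are conjugate, and the asymptoticity classes of geodesic rays form a spherical building. Freyn, Hartnick, Horn and K\"ohl \cite{FHHK} carried this picture over to split real Kac--Moody groups. Their theory culminates in the identification of the causal boundary with the twin building, which in turn rests on their classification of flats. The purpose of this article is to reprove both theorems, in their original generality and without using any result of \cite{FHHK}.

Let $\mathbf A$ be an irreducible symmetrizable generalized Cartan matrix of size $n\times n$. Let $G$ be the simply connected centred split real Kac--Moody group of type $\mathbf A$ with the Kac--Peterson topology, $\theta$ its Cartan--Chevalley involution, and $K=G^\theta$. The \Defn{unreduced Kac--Moody symmetric space} is $\X=G/K$ with the multiplication
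\[
gK\cdot hK=g\,\theta(g^{-1}h)K .
\]
The \Defn{reduced} space $\Xb$ is its quotient by the identity component of the centre of $G$. In either space $s_x(y):=x\cdot y$ is the \Defn{point reflection} at $x$, and an \Defn{automorphism} is a homeomorphism which preserves the multiplication.

\begin{definition}
A \Defn{weak flat} is a closed subset $F$ with at least two points such that for all $x,y,z\in F$:
\begin{enumerate}[label={\bfseries(F\arabic*)},leftmargin=*]
\item $x\cdot y\in F$;
\item $m\cdot x=y$ for some $m\in F$;
\item $x\cdot(z\cdot(y\cdot z))=y\cdot(z\cdot(x\cdot z))$.
\end{enumerate}
It is \Defn{Euclidean} if it is topologically isomorphic to some $\R^d$ with $x\cdot y=2x-y$, and a \Defn{geodesic} if moreover $d=1$.
\end{definition}

\begin{theorem}[Flats; cf.\ Section~\ref{SecFlats} and {\cite[Theorem~1.7]{FHHK}}]\label{ThmFlats}
In both $\X$ and $\Xb$ the following hold.
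\begin{enumerate}
\item Every weak flat is Euclidean and lies in a maximal weak flat.
\item $G$ is transitive on the pairs $(x,F)$ with $F$ a maximal weak flat and $x\in F$.
\item Maximal weak flats have dimension $n$ in $\X$ and $\operatorname{rk}(\mathbf A)$ in $\Xb$, and they correspond bijectively under the projection $\X\to\Xb$.
\end{enumerate}
\end{theorem}

If $\mathbf A$ is neither spherical nor affine, then the Tits cone and its negative single out two classes of geodesic rays in $\Xb$, the causal and the anti-causal ones. Their asymptoticity classes form the \Defn{future boundary} $\Delta^+_\parallel$ and the \Defn{past boundary} $\Delta^-_\parallel$, whose union is the \Defn{causal boundary} $\Delta_\parallel$. Let $\Delta$ be the twin building of $G$, let $\real$ be its realization modelled on the Tits cone, and let $\Aut^+(\Xb)$ be the group of automorphisms which preserve the two halves of $\Delta$. The precise definitions are given in Sections~\ref{SecBoundary} and~\ref{SecAut}. The main theorem reads as follows.

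\begin{theorem}[Causal boundary; cf.\ Sections~\ref{SecBoundary}, \ref{SecAut} and {\cite[Theorems~1.15, 1.16]{FHHK}}]\label{ThmBoundary}
Let $\mathbf A$ be non-spherical and non-affine.
\begin{enumerate}
\item $\Delta_\parallel$ carries a unique ideal polyhedral structure for which, for each $x\in\Xb$, the complex of causal and anti-causal rays issuing from $x$ maps onto it by a geometric isomorphism.
\item There is an $\Aut(\Xb)$-equivariant geometric isomorphism $\Delta_\parallel\to\real$. It restricts to $\Aut^+(\Xb)$-equivariant isomorphisms from $\Delta_\parallel^\pm$ onto the two halves of $\real$.
\item An automorphism of $\Xb$ is determined by its action on the chambers of $\Delta_\parallel$. An element of $\Aut^+(\Xb)$ is determined by its action on the chambers of either half.
\end{enumerate}
\end{theorem}

The proof in \cite{FHHK} of Theorem~\ref{ThmFlats} uses the topological Iwasawa decomposition, Horn's description of diagonalizable elements \cite{Hor}, projections onto residues, matrix models of Levi subgroups, and Caprace's results on commuting diagonalizable subgroups \cite{Cap}. For Theorem~\ref{ThmBoundary} the authors go on to determine the singular set of a flat, the global automorphisms (through the isomorphism theorem of \cite{Cap}) and the local automorphisms (through \cite{HRT}), and then glue the boundary from apartments. We replace this chain by three observations.
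\begin{enumerate}
\item The points of $\X$ are positive operators on a highest weight module. Power iteration finds common eigenvectors, and (F3) forces commutativity because a normal operator shares its eigenvectors with its adjoint.
\item Two causal rays $r,r'$ are asymptotic exactly if, at suitable speeds, $r(t)\cdot r'(2t)$ converges. This is decided by the Bruhat decomposition. Since the criterion is intrinsic, automorphisms permute the stabilizers of boundary points, which are parabolic subgroups.
\item Automorphisms preserve the double Tits cone, because a limit of rescaled reflections has rank one.
\end{enumerate}
The only inputs are the standard facts (K1)--(K5) stated below. We do not revisit the other results of \cite{FHHK}, such as the explicit description of $\Aut(\Xb)$ or the causal pre-order.

Several ideas are borrowed. The identity $xy^2x=yx^2y$, the passage from $xy$ to $x^{1/2}yx^{1/2}$ and the use of a dimension count come from \cite[Section~5.3]{FHHK}. Lemma~\ref{LemBounded} is essentially due to Horn \cite{Hor}, who derives it from \cite{Bri}; we include a direct argument. Unitary highest weight modules are a tool of Kac and Peterson \cite{KP85,Kac}. Their use for the Iwasawa projection goes back at least to Kostant \cite{Kos}; see \cite{ZK} for the Kac--Moody case. Describing parabolic subgroups by contraction along a ray is classical for Lie groups. Lemma~\ref{LemNormalizer} is a variant of the conjugacy of root bases \cite[Proposition~5.9]{Kac}, \cite{HRT}, and its proof is in the spirit of the theory of limit roots \cite{DHR}. For related work, see \cite{CFF} on the twin building inside the light cone in hyperbolic type, and \cite{KV} on complex and almost split Kac--Moody symmetric spaces.

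\section{Split real Kac--Moody groups and their symmetric spaces}

\subsection{Standard facts}

Put $I=\{1,\dots,n\}$. The group $G$ is generated by its rank one subgroups $G_i\cong\mathrm{SL}_2(\R)$, $i\in I$. We write $g^*:=\theta(g)^{-1}$. This anti-automorphism is transposition on each $G_i$, so that $K_i:=K\cap G_i\cong\mathrm{SO}_2(\R)$.

The standard torus is $T=M\times A\cong(\R^\times)^n$, where $M=T\cap K$ is finite, $A=\exp(\fa)$, and $\fa$ is the real span of the simple coroots $\check\alpha_i$. One has $t^*=t$ for $t\in T$. The Weyl group $W=N/T$ is generated by the reflections $\sigma_i(H)=H-\alpha_i(H)\check\alpha_i$, and each of its elements has a representative in $N\cap K$. A set $J\subset I$ is \Defn{spherical} if $W_J:=\langle\sigma_j\mid j\in J\rangle$ is finite. Finally, put
\[
\mathfrak z:=\bigcap_{i\in I}\ker(\alpha_i|_{\fa}),\qquad Z:=\exp(\mathfrak z)=A\cap Z(G),\qquad \ab:=\fa/\mathfrak z .
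\]
Thus $\dim\ab=\operatorname{rk}(\mathbf A)$, and $Z(G)\subset ZM$.

\begin{enumerate}[label={\bfseries(K\arabic*)},leftmargin=*]
\item \emph{The twin $BN$-pair} \cite[Chapters~6 and~8]{AB08}, \cite[Chapter~7]{Mar}. The groups $U_\pm$ are generated by the root groups $x_\beta(\R)$ of the positive, respectively negative, real roots, and
\[
\exp(H)x_\beta(s)\exp(-H)=x_\beta(e^{\beta(H)}s).
\]
The groups $B_\pm=TU_\pm$ are swapped by $\theta$ and intersect in $T$. There are Bruhat and Birkhoff decompositions $G=\bigsqcup_{w\in W}B_+wB_\pm$. The subgroups containing $B_\pm$ are the self-normalizing groups $P_J^\pm=B_\pm W_JB_\pm=\langle B_\pm,G_j\mid j\in J\rangle$, and $P_{\{i\}}^\pm=G_iB_\pm$. The halves of $\Delta$ are $\Delta_\pm=G/B_\pm$, and the kernel of the action of $G$ on either half is $Z(G)$.

\item \emph{The Kac--Peterson topology} \cite[Section~4G]{KP83}, \cite[Section~7]{HKM}. The topology of $G$ is the finest one for which all product maps $G_{i_1}\times\dots\times G_{i_l}\to G$ are continuous. It is a Hausdorff group topology, and $\theta$ is continuous.

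\item \emph{Unitary modules} \cite[Theorem~11.7]{Kac}, \cite{KP85}. For each dominant integral weight $\Lambda$, the group $G$ acts on the real irreducible module of highest weight $\Lambda$. Each vector lies in a finite-dimensional continuous $G_i$-submodule, for every $i$. The module has a positive definite inner product with $\langle gp,p'\rangle=\langle p,g^*p'\rangle$. A highest weight vector is fixed by $U_+$, and $T$ acts on it by the character $\Lambda$.

\item \emph{The Davis realization} \cite{Dav}, \cite[Chapter~12]{AB08}. Consider the simplicial complex whose simplices are the chains of cosets $gP_J^+$ with $J$ spherical. It has a $G$-invariant piecewise Euclidean CAT(0) metric with finitely many isometry types of simplices.
\end{enumerate}

Let $v_i$ be a unit highest weight vector for the fundamental weight $\Lambda_i$, and let $v$ be one for $\Lambda_1+\dots+\Lambda_n$. The stabilizer of the line $\R v$ contains $B_+$ and none of the $G_i$, so it equals $B_+$. By (K3), for each vector $p$ the map $(g_1,\dots,g_l)\mapsto g_1\cdots g_lp$ on $G_{i_1}\times\dots\times G_{i_l}$ is continuous with values in a finite-dimensional subspace. In particular, $g\mapsto\|gp\|$ is continuous on $G$ by (K2).

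\subsection{The group model and the Iwasawa projection}

Gram--Schmidt in $\mathrm{SL}_2(\R)$ gives $P^+_{\{i\}}=K_iB_+$. By induction,
\begin{equation}\label{EqBlock}
P^+_{\{i_1\}}\cdots P^+_{\{i_l\}}=K_{i_1}\cdots K_{i_l}B_+ .
\end{equation}
Since $K\cap B_+\subset K\cap B_+\cap B_-=M$, we obtain from this and its image under $\theta$ that
\begin{equation}\label{EqIwasawa}
G=KB_\pm\qquad\text{and}\qquad K\cap P_J^\pm=\langle M,K_j\mid j\in J\rangle .
\end{equation}

Let $o:=eK$. The map $go\mapsto gg^*$ identifies $\X$ with
\[
Q:=\{gg^*\mid g\in G\},\qquad x\cdot y=xy^{-1}x .
\]
We give $Q$ the topology of $\X$ and call it the \Defn{group model}. Here $K$ acts by conjugation, and the flat $Ao$ becomes the subgroup $A$. On each module in (K3) the elements of $Q$ are self-adjoint and positive definite.

\begin{lemma}\label{LemEigen}
Let $k\in K$ and $g\in G$. If $kv$ is an eigenvector of both $g$ and $g^*$, then $g=g^*$. If moreover $g\in Q$, then $g\in kAk^{-1}$.
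\end{lemma}

\begin{proof}
We may assume $k=e$. Then $g,g^*\in B_+$, so $g\in B_+\cap B_-=T$. The coordinates of $g$ in $T\cong(\R^\times)^n$ are the numbers $\langle gv_i,v_i\rangle$, and these are positive if $g\in Q$.
\end{proof}

In particular $Q\cap Z(G)=Z$. In \cite{FHHK} the reduced space is defined as $\overline G/\overline G^{\,\theta}$, where $\overline G$ is the quotient of $G$ by a $\theta$-stable group between $Z$ and $Z(G)$. The class of $g$ in $\overline G$ is $\theta$-fixed exactly if $gg^*\in Z$, that is, if $g\in ZK$. So this is indeed the space $\Xb=G/ZK=Q/Z$.

\begin{lemma}\label{LemRho}
There is a continuous map $\rho:\X\to\fa$ with $\rho(o)=0$ and
\begin{equation}\label{EqRho}
\rho(u\exp(H)x)=H+\rho(x)\qquad(u\in U_+,\ H\in\fa,\ x\in\X).
\end{equation}
It descends to a map $\rho:\Xb\to\ab$. In both spaces $F_0:=Ao$ is a Euclidean weak flat, with chart $H\mapsto\exp(H)o$ defined on $\fa$, respectively $\ab$.
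\end{lemma}

\begin{proof}
Define $\rho$ by $\Lambda_i(\rho(go))=-\log\|g^{-1}v_i\|$. This is well defined since $K$ acts by isometries. It is continuous, satisfies \eqref{EqRho}, and therefore descends.

The chart is continuous, has the continuous left inverse $\rho$, and satisfies $\exp(H)o\cdot\exp(H')o=\exp(2H-H')o$. In the Hausdorff space $\X$ the set $F_0$ is a retract, hence closed. As it is $Z$-invariant, its image in $\Xb$ is closed too.
\end{proof}

The translates $gF_0$ are the \Defn{standard flats}.

\section{Flats in Kac--Moody symmetric spaces}\label{SecFlats}

\subsection{Divisible elements}

Call $x\in G$ \Defn{divisible} if for each $m\in\N$ there is $y\in G$ with $y^{2^m}=x$.

\begin{lemma}\label{LemBounded}
If $x$ is divisible, then $\langle x\rangle\subset K_{i_1}\cdots K_{i_l}B_+$ for some $i_1,\dots,i_l\in I$.
\end{lemma}

\begin{proof}
Let $|y|:=\inf_q d(q,yq)$, where $q$ runs through the Davis realization. If $q'$ is the midpoint of $[q,yq]$, then $d(q',yq')\le\frac12d(q,y^2q)$ by the CAT(0) inequality. Hence $|y|\le\frac12|y^2|$, and $x$ is a power of elements $y$ with $|y|$ arbitrarily small.

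There are finitely many shapes of simplices, so the barycentric coordinates $b_R$ of the vertices $R$ have a common Lipschitz constant $L$. Choose such a $y$ and a point $q$ with $d(q,yq)<1/(L(n+1))$. Choose a vertex $R=gP_J^+$ with $b_R(q)\ge1/(n+1)$. Then $b_R(yq)>0$ and $b_{yR}(yq)>0$, so $R$ and $yR$ lie in a common chain. Being cosets of the same group, they are equal.

Thus $\langle x\rangle\subset gP_J^+g^{-1}$. As $W_J$ is finite, $P_J^+$ lies in a product of the form \eqref{EqBlock}. So do $g$ and $g^{-1}$, and the lemma follows.
\end{proof}

\begin{lemma}[Power iteration]\label{LemPower}
Let $x\in Q$ be divisible. Then there is $k\in K$ such that $kv$ is an eigenvector of $x$ and of every element of $B_+$ which commutes with $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemBounded} the unit vectors $x^mv/\|x^mv\|$, $m\ge0$, lie in $\pm K_{i_1}\cdots K_{i_l}v$, a compact subset of a finite-dimensional space. So their span $V'$ is finite-dimensional. On $V'$ the operator $x$ is self-adjoint and positive definite, so these unit vectors converge to an eigenvector of $x$. By compactness the limit is $\pm kv$ for some $k\in K$. An element of $B_+$ which commutes with $x$ acts on $V'$ as a scalar.
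\end{proof}

\subsection{The classification of maximal flats}

\begin{proposition}\label{PropStandard}
Every weak flat $F$ of $\X$ or $\Xb$ lies in a standard flat.
\end{proposition}

\begin{proof}
We may assume $o\in F$. Let $E\subset Q$ be $F$ in the unreduced case, and the preimage of $F$ in the reduced case. Then $E$ is closed and contains $e$. By (F1), for $y,z\in E$ it contains $y^{-1}=e\cdot y$ and $zyz=z\cdot y^{-1}$.

By (F2), each element of $E$ has a square root in $E$. (In the reduced case (F2) gives a square root modulo $Z$, which can be corrected by an element of $Z$.) So all elements of $E$ are divisible. Finally, (F3) with $z=e$ gives
\begin{equation}\label{EqNormal}
xy^2x\in Z\,yx^2y\qquad(x,y\in E).
\end{equation}

\begin{claim}
$E$ is an abelian subgroup of $G$.
\end{claim}

Let $x,y\in E$ and $g:=xy$, so that $g^*=yx$. By \eqref{EqNormal} we have $gg^*=\zeta g^*g$ with $\zeta\in Z$. Let $\zeta v=\lambda v$. Exchanging $x$ and $y$ inverts $\zeta$, so we may assume $0<\lambda\le1$.

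Write $x=z^2$ with $z\in E$. Then $g$ is conjugate to $zyz\in E$. By Lemma~\ref{LemPower} and $G=KB_+$, there are $p\in Kv$ and $\mu\in\R$ with $gp=\mu p$. As $\zeta$ is central, $\zeta p=\lambda p$. Hence
\[
\|g^*p\|^2=\langle g^*gp,\zeta p\rangle=\lambda\mu^2,\qquad\langle g^*p,p\rangle=\mu,\qquad\|g^*p-\mu p\|^2=(\lambda-1)\mu^2\le0 .
\]
So $g^*p=\mu p$, and Lemma~\ref{LemEigen} gives $g=g^*$, that is, $xy=yx$. Applying this to $z$ and $y$, we also get $xy=zyz\in E$.

\begin{claim}
For each $k\in K$ the group $E_k:=E\cap kAk^{-1}$ is a linear subspace of $kAk^{-1}\cong\R^n$.
\end{claim}

It is a closed subgroup, so it suffices to show that it is closed under square roots. Let $z\in E$ with $z^2\in E_k$, and put $p:=kv$. Then $z^2p=\mu^2p$ for some $\mu>0$, so $(z+\mu)(z-\mu)p=0$. The operator $z+\mu$ is positive definite, hence injective. Thus $zp=\mu p$, and $z\in E_k$ by Lemma~\ref{LemEigen}.

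\begin{claim}
If $\dim E_k$ is maximal, then $E=E_k$.
\end{claim}

Conjugating $E$, we may assume $k=e$. Let $x\in E$. The elements of $E_e$ lie in $B_+$ and commute with $x$. By Lemmas~\ref{LemPower} and~\ref{LemEigen} there is $k'\in K$ with $E_e\cup\{x\}\subset E_{k'}$. Now $E_e$ is a closed connected subgroup of the vector group $E_{k'}$, and $\dim E_e\ge\dim E_{k'}$. So the two are equal, and $x\in E_e$.

\medskip
Hence $F\subset kF_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFlats}]
A closed subset of Euclidean space satisfying (F2) is convex, and if it also satisfies (F1), then it is an affine subspace. So by Proposition~\ref{PropStandard} every weak flat is an affine subspace of a standard flat. The standard flats all have the same dimension, so they are exactly the maximal weak flats. This proves (i), and (ii) follows because $A$ is transitive on $F_0$. For (iii), note that each standard flat of $\X$ is $Z$-invariant and hence is the full preimage of its image.
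\end{proof}

\section{Causal rays and the causal boundary}\label{SecBoundary}

\begin{convention}
From now on $\mathbf A$ is non-spherical and non-affine, and we work in $\Xb$. Since $Z$ is central and acts trivially on $\Xb$, we write $\exp(H)$ also for $H\in\ab$.
\end{convention}

\subsection{The Tits cone and the realization of the twin building}

For $J\subset I$ put
\[
C_J:=\{H\in\ab\mid\alpha_i(H)=0\text{ for }i\in J,\ \alpha_i(H)>0\text{ for }i\notin J\}.
\]
The non-empty $C_J$ are the open faces of the polyhedral cone $C:=\bigcup_JC_J$. Let $\Csph$ be the union of the $C_J$ with $J$ spherical, and let $\Tits:=WC$ be the \Defn{reduced Tits cone}.

\begin{enumerate}[label={\bfseries(K\arabic*)},leftmargin=*,start=5]
\item $C_\emptyset\ne\emptyset$, and $\Tits$ is a convex cone with interior $\Tits^o=W\Csph$. If $H\in C_J$, $H'\in C$ and $w\in W$, then $wH'=H$ holds if and only if $H'=H$ and $w\in W_J$.
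\end{enumerate}

This is \cite[Proposition~3.12]{Kac}, restricted to $\fa$ and read modulo $\mathfrak z$. Restriction is compatible with interiors, since in indefinite type $\fa$ meets the open fundamental chamber \cite[Theorem~4.3]{Kac}.

It follows that $W$ acts faithfully on $\ab$. Moreover $\Tits^o\cap-\Tits^o=\emptyset$, since otherwise $\Tits^o$ would contain $0$, whose stabilizer is infinite. Averaging a point of $C_\emptyset$ over $W_J$ shows that $C_J\ne\emptyset$ for all spherical $J$.

Write $[H]:=\R_{>0}H$, and let $\mathsf P:=\{[H]\mid H\in\Csph\}$. The \Defn{$\ab$-realization} of $\Delta$ is
\[
\real:=\bigsqcup_{\eps=\pm}\{(gP_J^\eps,[H])\mid g\in G,\ J\text{ spherical},\ H\in C_J\}.
\]
It is glued from one copy $[H]\mapsto(gP_J^\eps,[H])$ of $\mathsf P$ for each chamber $gB_\eps$, and it carries the weak topology. Its open cells correspond to the spherical residues $gP_J^\eps$. A \Defn{geometric isomorphism} of such complexes is a homeomorphism which maps open cells onto open cells.

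\subsection{An asymptotic formula}

\begin{lemma}\label{LemFormula}
Let $\eps=\pm$ and $g\in B_+wB_\eps$. For $H\in\ab$ and $H'\in\eps C$ consider the curve
\[
c(t):=\exp(-tH)\,g\exp(tH')\,o .
\]
Then $\rho(c(t))-t(wH'-H)$ converges as $t\to\infty$. If $wH'=H$ and $H\in C$, then $c(t)$ converges.
\end{lemma}

\begin{proof}
Write $g=u\dot wu'$ with $u\in U_+$, $u'\in U_\eps$ and $\dot w\in N$ representing $w$. Put $u_t:=\exp(-tH)u\exp(tH)$ and $u'_t:=\exp(-tH')u'\exp(tH')$. Then
\[
c(t)=u_t\,\exp\bigl(t(wH'-H)\bigr)\,\dot wu'_t\,o .
\]
The element $u'$ is a finite product of elements $x_\beta(s)$ with $\beta(H')\ge0$. So $u'_t$ is the product of the $x_\beta(e^{-t\beta(H')}s)$, and it converges in $G$. Since $u_t\in U_+$, the first assertion follows from \eqref{EqRho}. If $H\in C$, then $u_t$ converges for the same reason, which gives the second.
\end{proof}

An automorphism which fixes $o$ and preserves $F_0$ induces a continuous map $f$ of $\ab$ with $f(0)=0$ and $f(2H-H')=2f(H)-f(H')$. Such a map is additive, hence linear. We call it the \Defn{linear part} of the automorphism.

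\begin{corollary}\label{CorWeyl}
Let $g\in B_+wB_+$ fix $o$. If $g\exp(H')o=\exp(H)o$ with $H'\in C$ and $H\in\ab$, then $H=wH'$. In particular, the linear parts of the elements of $G$ which stabilize $(o,F_0)$ are exactly the elements of $W$.
\end{corollary}

\begin{proof}
Repeated point reflection gives $g\exp(mH')o=\exp(mH)o$ for all $m\in\N$. So $c(m)=o$ in Lemma~\ref{LemFormula}, which forces $wH'=H$. If $g$ preserves $F_0$, then its linear part agrees with $w$ on $C$, hence everywhere. Conversely, $N\cap K$ realizes all of $W$.
\end{proof}

\subsection{Asymptoticity of causal and anti-causal rays}

The \Defn{causal structure} consists of the sets
\[
\overline C_x^{\,\pm}:=\bigcup_{go=x}g\exp(\pm\Tits^o)o\qquad(x\in\Xb).
\]
By Corollary~\ref{CorWeyl}, and by applying $s_o$ for the minus sign, $\overline C_o^{\,\pm}\cap F_0=\exp(\pm\Tits^o)o$. A geodesic ray $r$ is \Defn{causal} if $r(t)\in\overline C^{\,+}_{r(s)}$ for $s<t$, and \Defn{anti-causal} if the same holds with $\overline C^{\,-}$.

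By Proposition~\ref{PropStandard}, every geodesic ray has the form $t\mapsto g\exp(tH)o$. It is causal or anti-causal exactly if $H\in\Tits^o$ or $H\in-\Tits^o$, respectively. Changing $g$ by an element of $N\cap K$, we see that the causal ($\eps=+$) and anti-causal ($\eps=-$) rays are the rays
\[
r^\eps_{g,H}(t):=g\exp(\eps tH)o\qquad(g\in G,\ H\in\Csph).
\]
Note that $s_o\circ r^\eps_{g,H}=r^{-\eps}_{\theta(g),H}$. Let $\Delta_\bullet$ be the set of these rays up to change of speed, and let $\Delta_x\subset\Delta_\bullet$ consist of those issuing from $x$.

\begin{definition}\label{DefAsy}
Two rays in $\Delta_\bullet$ are \Defn{asymptotic} if they have parametrizations $r,r'$ for which $r(t)\cdot r'(2t)$ converges as $t\to\infty$.
\end{definition}

For motivation, note that in a Riemannian symmetric space the distance from $r(t)\cdot r'(2t)$ to $r(0)$ equals the distance from $r'(2t)$ to $r(2t)$. We check in Remark~\ref{RemCompare} that our relation is the one used in \cite{FHHK}.

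\begin{proposition}\label{PropAsy}
Let $r=r^\eps_{g,H}$ and $r'=r^{\eps'}_{g',H'}$, with $H\in C_J$. The following are equivalent:
\begin{enumerate}
\item $r(t)\cdot r'(2t)$ converges as $t\to\infty$;
\item $r(t)\cdot r'(2t)$ stays in a compact set;
\item $\eps=\eps'$, $H=H'$ and $gP_J^\eps=g'P_J^\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Applying $g^{-1}$ and, if necessary, $s_o$, we may assume $g=e$ and $\eps=+$. Then $s_{r(t)}=s_o\circ\exp(-2tH)$, so
\[
r(t)\cdot r'(2t)=s_o(c(2t)),\qquad\text{where }c(t)=\exp(-tH)\,g'\exp(\eps'tH')\,o .
\]
Let $g'\in B_+wB_{\eps'}$. By Lemma~\ref{LemFormula}, the curve $c$ converges if $\eps'wH'=H$, and otherwise $\rho\circ c$ is unbounded. So (i) and (ii) are both equivalent to $\eps'wH'=H$. As $\Tits^o\cap-\Tits^o=\emptyset$, this equation forces $\eps'=+$. By (K5) it then says that $H'=H$ and $w\in W_J$, and the latter means $g'\in P_J^+$.
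\end{proof}

\subsection{The cell structure of the boundary}

In each maximal flat through $x$, the Weyl chambers subdivide the rays of $\Delta_x$ into copies of $\mathsf P$. These copies are the maps $[H]\mapsto r^\eps_{g,H}$ with $go=x$, and they define the \Defn{canonical cell structure} of $\Delta_x$, with the weak topology. That they fit together to form a complex is part of the next statement.

\begin{proposition}\label{PropBoundary}
The map
\[
\partial:\Delta_\bullet\to\real,\qquad r^\eps_{g,H}\mapsto(gP_J^\eps,[H])\quad(H\in C_J),
\]
is well defined and $G$-equivariant, and its fibres are the asymptoticity classes. For each $x\in\Xb$ it restricts to a geometric isomorphism $\Delta_x\to\real$.
\end{proposition}

\begin{proof}
For any ray, $r(t)\cdot r(2t)=r(0)$ is constant. So the first sentence follows from Proposition~\ref{PropAsy}.

For the second we may take $x=o$, so that $\Delta_o$ consists of the rays $r^\eps_{k,H}$ with $k\in K$. The restriction of $\partial$ is onto because $G=KB_\eps$. It is injective because, by \eqref{EqIwasawa}, the group $K\cap P_J^\eps$ is generated by $M$ and the $K_j$ with $j\in J$, and these centralize $\exp(tH)$ for $H\in C_J$. Finally, $\partial$ carries the copy $[H]\mapsto r^\eps_{k,H}$ of $\mathsf P$ identically to the copy belonging to the chamber $kB_\eps$. Thus $\Delta_o$ and $\real$ are glued from the same cells in the same way.
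\end{proof}

In particular, asymptoticity is an equivalence relation, and $\partial$ induces a bijection $\Delta_\parallel\to\real$ which takes $\Delta_\parallel^\pm$ to the two halves. Pulling back the cell structure along this bijection yields Theorem~\ref{ThmBoundary}(i), as well as part (ii) with $G$ in place of the automorphism groups.

\section{Automorphisms and their action on the boundary}\label{SecAut}

\subsection{The normalizer of the Weyl group}

The group $W$ acts irreducibly on $\ab$. Indeed, a non-zero invariant subspace contains some $H$ with $\alpha_i(H)\ne0$ for some $i$. It therefore contains $\check\alpha_i$, and then all simple coroots because the Dynkin diagram is connected.

\begin{lemma}\label{LemNormalizer}
If $f\in\mathrm{GL}(\ab)$ normalizes $W$, then $fC_\emptyset=\pm wC_\emptyset$ for some $w\in W$.
\end{lemma}

\begin{proof}
The infinite group $W$ contains infinitely many reflections. They preserve the image of the coroot lattice, which is a lattice in $\ab$ since the $\alpha_i$ are integral on it. So there are reflections $w_m$ with $\|w_m\|\to\infty$ such that $w_m/\|w_m\|$ converges to an operator $\pi\ne0$. Each $w_m-1$ has rank one, and hence so does $\pi$.

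Let $D$ be the closure of $\Tits$. Both $D$ and $fD$ are closed $W$-invariant convex cones which span $\ab$. So $\pi$ maps each of them into itself, and each contains a non-zero point of the line $\pi(\ab)$. Replacing $f$ by $-f$ if necessary, we get $D\cap fD\ne\{0\}$. By irreducibility the convex cone $D\cap fD$ spans $\ab$, so it has interior points.

Now $WC_\emptyset$ is open and dense in $D$, and $fWC_\emptyset=WfC_\emptyset$ is open and dense in $fD$. Hence $fC_\emptyset$ meets $wC_\emptyset$ for some $w\in W$.

Let $\Omega\subset\ab$ be the set of points with trivial stabilizer in $W$. The set $C_\emptyset\subset\Omega$ is open and connected, and its boundary misses $\Omega$. So it is a connected component of $\Omega$. Both $f$ and $w$ preserve $\Omega$, so $fC_\emptyset$ and $wC_\emptyset$ are components as well. Since they meet, they coincide.
\end{proof}

\subsection{Equivariance}

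The centre of $G$ fixes $o$ and hence acts trivially on $\Xb$. Conversely, an element of $G$ acting trivially on $\Xb$ acts trivially on $\Delta$ by Proposition~\ref{PropBoundary}, so it is central. Thus $\Ad(G)=G/Z(G)$ is a subgroup of $\Aut(\Xb)$.

We have $s_{go}s_o=gg^*$, and $Q$ generates $G$, because $\mathrm{SL}_2(\R)$ is generated by positive definite matrices. So $\Ad(G)$ is the group generated by all products $s_xs_y$, and it is \emph{normal} in $\Aut(\Xb)$. Write $\varphi_*(g):=\varphi g\varphi^{-1}$ for $\varphi\in\Aut(\Xb)$ and $g\in\Ad(G)$. We use the same names for subgroups of $G$ containing $Z(G)$ and for their images in $\Ad(G)$.

Let $\Gamma$ be the group of automorphisms which stabilize $(o,F_0)$ and whose linear part preserves $C_\emptyset$.

\begin{lemma}\label{LemGenerate}
$\Aut(\Xb)=\Ad(G)\,\Gamma\,\langle s_o\rangle$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Aut(\Xb)$. By Theorem~\ref{ThmFlats}(ii), after multiplying by an element of $\Ad(G)$ we may assume that $\varphi$ stabilizes $(o,F_0)$. It then normalizes the stabilizer of $(o,F_0)$ in $\Ad(G)$, so its linear part normalizes $W$ by Corollary~\ref{CorWeyl}. Now apply Lemma~\ref{LemNormalizer}, noting that $N\cap K$ realizes $W$ and that $s_o$ has linear part $-1$.
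\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBoundary}(ii)]
Let $\varphi\in\Gamma$ have linear part $f$. Then $f$ normalizes $W$ and permutes the open faces of $C$, whose pointwise stabilizers are the groups $W_J$. Hence there is a symmetry $\nu$ of the Coxeter diagram with
\[
f\sigma_if^{-1}=\sigma_{\nu(i)}\qquad\text{and}\qquad fC_J=C_{\nu(J)} .
\]
These conditions determine $f$ up to a positive scalar. Indeed, a linear map commuting with $W$ has the eigenvector $\check\alpha_1$, so it is scalar by irreducibility. Thus $[H]\mapsto[fH]$ is the canonical linear action of $\nu$ on $\mathsf P$.

Directly from the definitions,
\begin{equation}\label{EqAction}
\varphi\circ r^\eps_{g,H}=r^\eps_{\varphi_*(g),fH}\qquad\text{and}\qquad s_o\circ r^\eps_{g,H}=r^{-\eps}_{\theta(g),H}.
\end{equation}
By Lemma~\ref{LemGenerate}, all of $\Aut(\Xb)$ therefore preserves $\Delta_\bullet$. The subgroup $\Ad(G)\Gamma$ has index two and preserves causal rays, hence the causal structure. The other automorphisms swap causal and anti-causal rays. Definition~\ref{DefAsy} refers only to the multiplication and the topology, so $\Aut(\Xb)$ acts on $\Delta_\parallel$.

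For $H\in C_J$, the stabilizer in $\Ad(G)$ of the class of $r^\eps_{e,H}$ is $P_J^\eps$, by Proposition~\ref{PropBoundary}. So \eqref{EqAction} gives
\[
\varphi_*(P_J^\eps)=P^\eps_{\nu(J)}\qquad(J\text{ spherical},\ \eps=\pm).
\]
Consequently $\varphi_*$ permutes the Borel subgroups of each sign and preserves adjacency and opposition. It thus induces an automorphism of $\Delta$ with diagram symmetry $\nu$. Likewise $(s_o)_*=\theta$ induces an automorphism of $\Delta$ which swaps the halves. This is the action of $\Aut(\Xb)$ on $\Delta$ by conjugation of Borel subgroups, and we see that $\Aut^+(\Xb)=\Ad(G)\Gamma$.

On $\real$, the automorphisms $\varphi$ and $s_o$ accordingly send $(gP_J^\eps,[H])$ to
\[
(\varphi_*(g)P^\eps_{\nu(J)},[fH])\qquad\text{and}\qquad(\theta(g)P_J^{-\eps},[H]),
\]
respectively. By \eqref{EqAction}, the map $\partial$ commutes with both. It also commutes with $\Ad(G)$, hence with all of $\Aut(\Xb)$.
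\end{proof}

\begin{remark}\label{RemCompare}
In \cite[Sections~7.6, 7.7]{FHHK} one fixes an $\Aut(\Xb)$-equivariant family of isomorphisms $\iota_x:\real\to\Delta_x$ which respect types and halves, and declares $\iota_x(\xi)$ and $\iota_y(\xi)$ to be asymptotic. We have just shown that $\iota_x:=(\partial|_{\Delta_x})^{-1}$ is such a family, and the resulting relation is that of Definition~\ref{DefAsy}.

The choice of family does not matter. For any other one, $\partial\circ\iota_o$ commutes with the chamber-transitive group $K$, so it moves all chambers of a half by the same distance. An automorphism of bounded displacement of a thick building of irreducible non-spherical type is trivial \cite{AB09}. So $\partial\circ\iota_o$ preserves every cell, and in both cases the class of a ray $r\in\Delta_o$ is its orbit under the stabilizer in $G$ of the cell of $\partial r$.
\end{remark}

\subsection{Boundary rigidity}

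\begin{proof}[Proof of Theorem~\ref{ThmBoundary}(iii)]
It suffices to show that an automorphism $\varphi$ which fixes all chambers of one half of $\Delta$ is trivial. For $g\in\Ad(G)$, the commutator $\varphi g\varphi^{-1}g^{-1}$ lies in $\Ad(G)$ and fixes these chambers, so it is trivial by (K1). Thus $\varphi$ centralizes $\Ad(G)$, and therefore it fixes the chambers of both halves.

Write $\varphi(o)=ho$ with $h\in G$. Then
\[
hh^*=s_{ho}s_o=\varphi s_o\varphi^{-1}s_o
\]
acts trivially on $\Delta$. So $hh^*\in Q\cap Z(G)=Z$, which means $\varphi(o)=o$ in $\Xb$. Since $\varphi$ commutes with the transitive group $\Ad(G)$, it is the identity.
\end{proof}

\end{document}
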